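\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\NextBit}{\mathsf{NextBit}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}

\begin{document}
\title[Private Minimization under Continual Observation]{Near-Optimal Private Minimization\\ under Continual Observation}
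\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex empirical risk minimization (ERM) is a basic problem in differential privacy (DP). For Lipschitz losses in $d$ dimensions, its optimal total excess loss in the batch setting is $\tilde\Theta(\sqrt d/\eps)$. Under continual observation (CO), a near-minimizer must be published after each of $T$ insertions. To our knowledge, the best general bound achieved in polynomial time has been $\tilde O((dT/\eps^2)^{1/3})$, by periodic recomputation. Chaturvedi, Henzinger and Upadhyay (2026) recently reduced monotone \emph{maximization} under CO to the batch setting, making progress on a question of Dwork, Naor, Pitassi and Rothblum (STOC 2010). We give a reduction for \emph{minimization} and prove lower bounds that delimit it.

Our Lazy Proximal Mechanism is $(\eps,\delta)$-DP, runs in polynomial time, and tolerates adaptively chosen streams. For arbitrary nonnegative Lipschitz convex losses, its excess loss at every time $t$ is
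\[
\tilde O\Big(\sqrt d/\eps+\big(d\cdot\OPT_t/\eps^2\big)^{1/3}\Big).
\]
Thus, for all $\kappa\in(0,1]$ at once, it is a $(1+\kappa)$-approximation with additive error $\tilde O(\sqrt{d/\kappa}/\eps)$. For constant $\kappa$ this is the batch rate, up to logarithmic factors. We prove a matching lower bound in $d$, $\eps$ and $\OPT_t$.

We also show that two natural extensions are impossible. Under pure DP, the error is $\Omega(d^{3/2}/\eps)$ even when $\OPT_T=0$, against $O(d/\eps)$ in the batch setting. And there is no reduction for general minimization problems: we construct a $0/1$-loss ERM problem with batch error $O(\ln T/\eps)$ on which every CO mechanism, whatever its approximation ratio, has additive error $\Omega(T^{1/3}/\eps^{2/3})$. This exponent is the largest possible.
\end{abstract}
\maketitle

\section{Introduction}

Differentially private (DP) optimization is studied in two main settings. In the \emph{batch} setting the dataset is fixed and one solution is released. Under \emph{continual observation} (CO) \cite{DNPR10,CSS11}, records arrive one at a time, a solution is released after each arrival, and the whole sequence of solutions must be private. Dwork, Naor, Pitassi and Rothblum \cite{DNPR10} raised the question of when a batch algorithm can be turned into a CO algorithm.

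If the error must be purely additive, the conversion can cost a factor of about $T^{1/3}$ on a stream of length $T$, as shown by Jain, Raskhodnikova, Sivakumar and Smith \cite{JRSS23}. A small multiplicative slack changes the picture. Using their generalized private tester, Chaturvedi, Henzinger and Upadhyay \cite{CHU26} converted any batch algorithm for a bounded-sensitivity, data-monotone \emph{maximization} problem into a CO algorithm, losing a factor $1+\kappa$ in the approximation ratio and polylogarithmic factors in the privacy parameter. Their reduction uses the fact that a published solution never loses value as records arrive. It has to be replaced only when the optimum grows by a factor $1+\kappa$, which happens $O(\ln T/\kappa)$ times.

In this paper, we study \emph{minimization}, which is the form taken by most problems in private learning and statistics. Here new records can ruin the published solution while the optimum stays at zero, and they can do so polynomially many times. The main example is convex empirical risk minimization (ERM), whose batch error is $\tilde\Theta(\sqrt d/\eps)$ under approximate DP and $\Theta(d/\eps)$ under pure DP \cite{BST14}. The general CO mechanisms known to us for this problem have
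\begin{enumerate}
\item either error $\tilde O((dT/\eps^2)^{1/3})$, which is polynomial in the stream length \cite{KNJ17}; or
\item a $(1+\kappa)$ factor and error $\tilde O(d^{3/2}/(\sqrt\kappa\,\eps))$, with exponential running time and for non-adaptive streams only (by applying \cite{LWY26} to a net).
\end{enumerate}
We determine the optimal error of this problem up to logarithmic factors, and we show that no comparable reduction exists for minimization in general.

Section~\ref{sec:problem} defines the problem and Section~\ref{sec:contrib} states the results. Sections~\ref{sec:introapps}, \ref{sec:overview} and \ref{sec:discussion} describe applications, the ideas of the proofs, and what remains open.

\subsection{Problem description}\label{sec:problem}
A stream is a sequence of records $x_1,\dots,x_T$ with $T\geq2$, and $X_t$ denotes its prefix of length $t$. A minimization problem assigns a cost $f(X,w)\geq0$ to each dataset $X$ and solution $w$. We write $F_t:=f(X_t,\cdot)$ and $\OPT_t:=\min_wF_t(w)$. The problem is \emph{data-monotone} if $F_t\leq F_{t+1}$ pointwise. Datasets of equal length carry a symmetric neighboring relation. Unless stated otherwise, neighbors differ in at most one record.

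\begin{defn}[Monotone convex problem]\label{def:convex}
Let $\calK\subseteq\R^d$ be compact and convex, with Euclidean diameter at most $1$. A data-monotone problem over $\calK$ is a \emph{monotone convex problem} if every $F_t$ is convex and $t$-Lipschitz, and $f(X,\cdot)-f(X',\cdot)$ is $2$-Lipschitz for all neighbors $X,X'$.
\end{defn}

\emph{Convex ERM} is the special case in which each record is a convex $1$-Lipschitz loss $\ell_i:\calK\to\R_{\geq0}$ and $F_t=\sum_{i\leq t}\ell_i$. We assume neither smoothness nor strong convexity.

\begin{defn}[Privacy and accuracy under CO]
A CO mechanism outputs $y_t$ after receiving $x_t$. Its \emph{excess loss} at time $t$ is $F_t(y_t)-\OPT_t$. Consider an adversary that sees the outputs and extends two streams by one record each per step, keeping them neighboring at all times. The mechanism is \emph{$(\eps,\delta)$-DP} if, for every such adversary and every event $\calE$, the probabilities $P,P'$ that $(y_1,\dots,y_T)\in\calE$ when the mechanism is fed the first or the second stream satisfy $P\leq e^\eps P'+\delta$.
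\end{defn}

Our upper bounds, for both privacy and accuracy, hold for adaptive streams. Our lower bounds use only streams that are fixed in advance. The notation $\tilde O$ hides factors polylogarithmic in $T$, $1/\delta$ and $1/\beta$, where $\beta$ is the failure probability.

\subsection{Our contributions}\label{sec:contrib}

The main result is a mechanism that attains the batch rate under continual observation.

\begin{thm}[Upper Bound, informal version of Theorem~\ref{thm:reduction} and Corollary~\ref{cor:gauss}]\label{thm:introUB}
For every monotone convex problem there is an $(\eps,\delta)$-DP mechanism, the Lazy Proximal Mechanism (LPM, Algorithm~\ref{alg:LPM}), such that with probability $1-\beta$, for all $t\leq T$,
\[
F_t(y_t)-\OPT_t\;\leq\;\tilde O\left(\frac{\sqrt d}{\eps}+\Big(\frac{d\cdot\OPT_t}{\eps^2}\Big)^{1/3}\right).
\]
In particular, $F_t(y_t)\leq(1+\kappa)\OPT_t+\tilde O(\sqrt{d/\kappa}/\eps)$ for all $\kappa\in(0,1]$. The mechanism runs in polynomial time, given subgradients and projections onto $\calK$.
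\end{thm}

The LPM is a reduction. It accepts any batch algorithm that solves the $\ell_2$-regularized problem under concentrated DP, and the dimension enters only through the error of that algorithm.

\medskip\noindent\textbf{Comparison with \cite{KNJ17}.}
For losses in $[0,1]$ we have $\OPT_t\leq T$, so Theorem~\ref{thm:introUB} recovers their bound up to logarithmic factors. It replaces the length of the stream by the optimal loss. When some $w$ fits the data perfectly, the dependence on $T$ drops from polynomial to polylogarithmic.

\medskip\noindent\textbf{Comparison with \cite{LWY26}.}
Li, Wang and Ye handle minimization over a finite set of candidates by lazily resampling from the exponential mechanism. Compared with their algorithm on a net of $\calK$, we save a factor $d$ in the error, run in polynomial time, and allow adaptive streams. Table~\ref{tab:compare} summarizes both comparisons, and Section~\ref{sec:prior} derives its entries.

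\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Convex ERM under CO with $(\eps,\delta)$-DP. Logarithmic factors are omitted. The batch error is $\sqrt d/\eps$.}\label{tab:compare}
\begin{tabular}{@{}lccc@{}}
\toprule
&\textbf{This paper}&\textbf{\cite{KNJ17}}&\textbf{\cite{LWY26} on a net}\\
\midrule
Approximation ratio&$1+\kappa$&$1$&$1+\kappa$\\
Additive error&$\sqrt d/(\sqrt\kappa\,\eps)$&$(dT/\eps^2)^{1/3}$&$d^{3/2}/(\sqrt\kappa\,\eps)$\\
Adaptive streams&yes&yes&no\\
Running time&polynomial&polynomial&$T^{O(d)}$\\
\bottomrule
\end{tabular}
\end{table}

\medskip
The rate in Theorem~\ref{thm:introUB} is optimal up to logarithmic factors, and the batch rate cannot be attained under pure DP.

\begin{thm}[Lower Bounds, informal version of Theorems~\ref{thm:LB} and \ref{thm:pureLB}]
For convex ERM under CO and large enough $T$:
\begin{enumerate}
\item If $\sqrt d/\eps\leq M\leq e^{d/30}\sqrt d/\eps$ and $\delta\leq1/M^2$, every $(\eps,\delta)$-DP mechanism has excess loss $\Omega((dM/\eps^2)^{1/3})$ on some stream with $\OPT_T\leq M$.
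\item Every $(\eps,0)$-DP mechanism has loss $\Omega(d^{3/2}/\eps)$ on some stream with $\OPT_T=0$.
\end{enumerate}
\end{thm}

The reduction of \cite{CHU26} assumes nothing about the solution space. One might hope for an equally general reduction for minimization. Our last result rules this out, even for the problem of minimizing the number of violated constraints.

\begin{thm}[No General Reduction, informal version of Theorem~\ref{thm:nextbit}]\label{thm:introNB}
There is an ERM problem with $0/1$ losses that has an $(\eps,0)$-DP batch algorithm with excess loss $O(\ln T/\eps)$ on every dataset. Under CO, and on streams with $\OPT_T=0$, it requires loss $\Omega(\sqrt{T/\eps})$ under pure DP and $\Omega(T^{1/3}/\eps^{2/3})$ under approximate DP.
\end{thm}

Because $\OPT_T=0$, no multiplicative slack helps. Periodic recomputation matches both bounds up to logarithmic factors. So for general data-monotone minimization with logarithmic batch error, recomputing from time to time is already the best possible reduction.

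\subsection{Applications}\label{sec:introapps}
Theorem~\ref{thm:introUB} applies directly to support vector machines, logistic regression, least absolute deviations and the geometric median. For each of them, a model can be retrained after every arrival with a $(1+\kappa)$ factor and additive error polylogarithmic in $T$. The theorem also covers streams with deletions, where the error depends on the number of deletions, and decomposable submodular minimization. Section~\ref{sec:apps} gives the statements.

\subsection{Technical Overview of the Lazy Proximal Mechanism}\label{sec:overview}
Suppose for this overview that $\OPT_T=0$ and that the target error is $E$. We ignore logarithmic factors. We do not try to make the output change rarely. We instead arrange for most changes to be small, and for small changes to cost little privacy.

\medskip\noindent\textbf{Achieving Accuracy: a chain of proximal problems.}
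We keep public centers $c_0,c_1,\dots,c_{J+1}$, with $J=O(\ln T)$. Level $j$ is the problem of minimizing $F_t(w)+\sum_{i\leq j}\lambda_i\|w-c_i\|^2$, where the weights sum to $\Lambda_j=2^jE$. The center $c_{j+1}$ is kept within distance $r_j\approx2^{-j/2}$ of the minimizer of level $j$. Each level then raises the optimal value by about $\Lambda_jr_j^2\approx E$, and the last center is a good solution. In the batch setting this is the recursive regularization of Allen-Zhu \cite{AZ18}, a close relative of the private localization of Feldman, Koren and Talwar \cite{FKT20}.

\medskip\noindent\textbf{Achieving Privacy, Step 1: deep levels are cheap.}
When the minimizer of level $j$ drifts away from $c_{j+1}$, we refresh that center and all deeper ones. The minimizer has sensitivity $1/\Lambda_j$, so releasing it to accuracy $r_j$ costs $d/(2^jE^2)$ in concentrated DP. With $E\approx\sqrt d/\eps$, we can afford about $2^j$ refreshes at level $j$.

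\medskip\noindent\textbf{Achieving Privacy, Step 2: counting refreshes.}
This is the main new step. Let $I_j$ be the total increase of the optimal value of level $j$ between refreshes. Since the objective only grows, moving the minimizer by $r$ raises this value by at least $\Lambda_jr^2$. So level $j$ triggers about $I_j/E$ refreshes, and we need $I_j\lesssim2^jE$.

The difficulty is that each refresh lets the values of the deeper levels fall back, after which they can rise again. A bound $I_{j+1}\leq CI_j$ with any constant $C>2$ would lose a factor polynomial in $T$. We show that the constant is exactly $2$, apart from the effect of noise. The increase at level $j+1$ is at most the increase at level $j$ plus the new penalty $\Lambda_j\|w-c_{j+1}\|^2$ at the moved minimizer, and strong convexity bounds that penalty by the increase at level $j$ once more. Noise turns $2$ into $2(1+3/J)$, which costs only a constant over all levels.

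\medskip\noindent\textbf{Lower bounds.}
Each lower bound first inserts secret records and then uses public records to pose many questions about them, following the sequential embedding idea of \cite{JRSS23}. For Theorem~\ref{thm:introNB}, the public records must force a fresh answer without raising the optimum and without making the batch problem hard. We achieve this by revealing each answer publicly just \emph{after} the mechanism has had to guess it. A batch algorithm faces one open question, while a CO mechanism faces all of them in turn.

\subsection{Discussion on Minimization vs Maximization}\label{sec:discussion}
Together with \cite{CHU26}, our results give the following picture for data-monotone optimization with a $(1+\kappa)$ slack. Maximization with bounded sensitivity reduces to the batch setting. Minimization in general does not. Euclidean convex minimization does under approximate DP, and does not under pure DP.

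Several questions remain. Our additive error carries a factor $\ln^3T$, which we do not claim is optimal. Under pure DP, the error of convex ERM for constant $\kappa$ lies between $d^{3/2}/\eps$ and $\tilde O(d^2/\eps)$. Our counting argument uses the Euclidean norm. Finally, the problem in Theorem~\ref{thm:introNB} has records of $\Theta(T)$ bits, and we do not know whether such a separation exists for ERM with short records.

\section{Preliminaries}

All norms are Euclidean, and $\sigma(a):=e^a/(1+e^a)$. For $\Lambda>0$ and $c\in\calK$, let $\prox(X,\Lambda,c)$ be the minimizer over $\calK$ of $f(X,w)+\Lambda\|w-c\|^2$. We fix a deterministic procedure $\widetilde\prox(X,\Lambda,c)$ whose output is within $1/\Lambda$ of $\prox(X,\Lambda,c)$. The projected subgradient method does this in $\mathrm{poly}(T,\Lambda)$ iterations.

\begin{lem}[Proximal facts]\label{lem:prox}
Let $G(w)=f(X,w)+\Lambda\|w-c\|^2$ for a monotone convex problem, and let $w^*$ be its minimizer over $\calK$.
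\begin{enumerate}
\item \textbf{Quadratic growth.} $G(w)\geq G(w^*)+\Lambda\|w-w^*\|^2$ for all $w\in\calK$.
\item \textbf{Sensitivity.} On neighboring datasets, $\prox$ changes by at most $1/\Lambda$ and $\widetilde\prox$ by at most $3/\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 holds because $G$ is $2\Lambda$-strongly convex. For Item 2, let $G'$ and $w'$ correspond to a neighboring dataset. Adding Item 1 for $G$ and for $G'$ gives
\[
2\Lambda\|w^*-w'\|^2\leq(G-G')(w')-(G-G')(w^*)\leq2\|w^*-w'\|.
\]
The bound for $\widetilde\prox$ follows by the triangle inequality.
\end{proof}

An algorithm is \emph{$\rho$-zCDP} \cite{BS16} if its output laws $P,P'$ on neighboring inputs satisfy $\Ex_P[(dP/dP')^s]\leq e^{s(s+1)\rho}$ for all $s>0$. Adding $N(0,\frac{\Delta^2}{2\rho}I)$ to a vector of sensitivity $\Delta$ is $\rho$-zCDP \cite{BS16}.

\begin{defn}[Batch solver]\label{def:solver}
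A \emph{$(\Gamma,\beta')$-solver} is an algorithm $A(X,\Lambda,c,\rho)$ that, for all $\Lambda>0$, $c\in\calK$ and $\rho\in(0,1]$, is $\rho$-zCDP and outputs a point of $\calK$ which, with probability at least $1-\beta'$, is within $\Gamma/(\Lambda\sqrt\rho)$ of $\prox(X,\Lambda,c)$.
\end{defn}

By quadratic growth, it suffices for $A$ to have excess loss $\Gamma^2/(\Lambda\rho)$ on the regularized problem. Output perturbation \cite{CMS11} always provides a solver.

\begin{lem}[Gaussian solver]\label{lem:gauss}
For every $L\geq1$, every monotone convex problem has a $(4(\sqrt d+\sqrt L),e^{-L})$-solver.
\end{lem}

\begin{proof}
Add $N(0,\frac{9}{2\Lambda^2\rho}I)$ to $\widetilde\prox(X,\Lambda,c)$ and project onto $\calK$. This is $\rho$-zCDP by Lemma~\ref{lem:prox}. A standard Gaussian vector has norm at most $\sqrt d+\sqrt{2L}$ with probability $1-e^{-L}$. In that case the error is at most $1/\Lambda+3(\sqrt d+\sqrt{2L})/(\Lambda\sqrt{2\rho})\leq4(\sqrt d+\sqrt L)/(\Lambda\sqrt\rho)$.
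\end{proof}

\section{The Lazy Proximal Mechanism}

Fix a monotone convex problem, $\eps\in(0,1]$ and $\delta,\beta\in(0,1/2]$. Algorithm~\ref{alg:LPM} runs in \emph{epochs}. Each epoch has a target error $E$ and a meter that records the privacy spent. When the meter passes a fixed budget, $E$ is doubled and a new epoch begins. In this way the mechanism adapts to $\OPT_t$ without estimating it.

\medskip\noindent\textbf{Global parameters.} Let
\[
J=\lceil2\log_2T\rceil,\qquad L=\ln\frac{2T(J+1)}{\beta},\qquad s=\frac{2\ln(1/\delta)}{\eps},\qquad\rho=\frac{\eps}{8Js}.
\]
Note that $J\geq2$, $L\geq1$, $s\geq1$ and $\rho\leq1$. Given a $(\Gamma,e^{-L})$-solver $A$, let
\begin{equation}\label{eq:E0}
Q=\Gamma^2J^3+72L^2J,\qquad E_0=\max\Big(\sqrt{124J^2Q/\rho},\;60sL\sqrt J\Big).
\end{equation}

\noindent\textbf{Per-level quantities.} In an epoch with target $E$, for $j=0,\dots,J$, let
\[
\Lambda_j=2^jE,\qquad r_j=\frac1{\sqrt{J2^j}},\qquad\rho_j=\Big(\frac{\Gamma J}{\Lambda_jr_j}\Big)^2,\qquad u_j=\frac{6L}{\Lambda_jr_j},\qquad q_j=\rho_j+2u_j^2.
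\]
Since $E\geq E_0$, direct substitution gives
\begin{equation}\label{eq:params}
\Lambda_jr_j^2=\frac EJ,\qquad q_j=\frac{Q}{2^jE^2},\qquad\sum_{j=0}^Jq_j\leq\rho,\qquad su_j\leq\frac1{10},\qquad\frac1{\Lambda_j}\leq\frac{r_j}2.
\end{equation}
Set $\lambda_0=E$ and $\lambda_{j+1}=\Lambda_j$, so that $\sum_{i\leq j}\lambda_i=\Lambda_j$. The \emph{level-$j$ objective} is
\[
F_t(w)+\sum_{i=0}^j\lambda_i\|w-c_i\|^2.
\]
Its minimizer is $\prox(X_t,\Lambda_j,\bar c_j)$, where $\bar c_j=\Lambda_j^{-1}\sum_{i\leq j}\lambda_ic_i\in\calK$.

\begin{algorithm}[t]
\caption{Lazy Proximal Mechanism}\label{alg:LPM}
\KwIn{Stream $x_1,\dots,x_T$; solver $A$; a fixed point $c_0\in\calK$.}
\KwOut{At each time $t$, a point $y_t\in\calK$.}
$E\gets E_0$; $\mathit{meter}\gets0$; the first epoch begins at $t=1$\;
\For{$t=1,\dots,T$}{
 \lIf{$E\geq T$}{output $y_t\gets c_0$ and go to the next $t$}
 $\mathit{refresh}\gets$ true if $t$ is the first step of an epoch, and false otherwise\;
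 \For{$j=0,\dots,J$}{
  $\bar c_j\gets\Lambda_j^{-1}\sum_{i\leq j}\lambda_ic_i$\;
  \If{not $\mathit{refresh}$}{
   $\tilde d\gets\|\widetilde\prox(X_t,\Lambda_j,\bar c_j)-c_{j+1}\|$\;
   With probability $\sigma\big(\tfrac{2L}{r_j}(\tilde d-3r_j)\big)$, set $\mathit{refresh}\gets$ true (the test \emph{fires})\;
  }
  \If{$\mathit{refresh}$}{
   $c_{j+1}\gets A(X_t,\Lambda_j,\bar c_j,\rho_j)$ (level $j$ is \emph{refreshed})\;
   $\mathit{meter}\gets\mathit{meter}+q_j$\;
  }
 }
 Output $y_t\gets c_{J+1}$\;
 \lIf{$\mathit{meter}>\rho$}{$E\gets2E$; $\mathit{meter}\gets0$; a new epoch begins at $t+1$}
}
\end{algorithm}

\subsection{Privacy analysis}

The tests of the different levels are interleaved with each other and with the solver calls. To keep the accounting elementary, each test uses fresh randomness and is charged only if it fires. This is the target-charging idea of Cohen and Lyu \cite{CL23}. We prove the version that we need.

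\begin{lem}[Paying only for tests that fire]\label{lem:test}
Let $s\geq1$, $su\leq1/10$ and $|a-a'|\leq u$. Let $P$ and $P'$ be the Bernoulli laws with means $\sigma(a)$ and $\sigma(a')$. Then
\[
\Ex_{B\sim P}\left[\Big(\frac{P(B)}{P'(B)}\Big)^s e^{-4s^2u^2B}\right]\leq1.
\]
\end{lem}

\begin{proof}
Write $p=\sigma(a)$, $x=a-a'$ and $\gamma=4s^2u^2$. Then $P(B)/P'(B)=e^{xB}(1-p+pe^{-x})$, so the expectation equals
\[
(1-p+pe^{-x})^s(1-p+pe^{sx-\gamma})\leq\exp\Big(p\big[s(e^{-x}-1)+e^{sx-\gamma}-1\big]\Big).
\]
We have $|sx-\gamma|\leq1.4su$, and $e^z-1\leq z+z^2$ for $|z|\leq1$. Hence the bracket is at most $su^2-\gamma+1.96s^2u^2\leq0$.
\end{proof}

\begin{lem}[Privacy of the LPM]\label{lem:privacy}
Algorithm~\ref{alg:LPM} is $(\eps,\delta)$-DP.
\end{lem}

\begin{proof}
It suffices to consider a deterministic adversary. Let the \emph{transcript} consist of all test outcomes and all solver outputs, and let $P,P'$ be its laws on the two streams. A prefix of the transcript determines the centers, the meter, $E$, the earlier outputs, and therefore the two current datasets, which are neighbors. So $dP/dP'$ is a product of conditional likelihood ratios, one for each test and each solver call.

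Charge $s(s+1)\rho_j$ to a solver call at level $j$. Charge $4s^2u_j^2$ to a test at level $j$ if it fires, and nothing otherwise. For each such step, with likelihood ratio $R$ and charge $\chi$,
\[
\Ex_P[R^se^{-\chi}\mid\text{the past}]\leq1.
\]
For a solver call this is the definition of zCDP. For a test it is Lemma~\ref{lem:test}, because the argument of $\sigma$ has sensitivity $(2L/r_j)(3/\Lambda_j)=u_j$ by Lemma~\ref{lem:prox}. By the tower property, $\Ex_P[(dP/dP')^se^{-\sum\chi}]\leq1$.

A test that fires is followed by a refresh of the same level. So the total charge is at most $2s^2$ times the total amount added to the meter. By \eqref{eq:params} one time step adds at most $\rho$, so one epoch adds at most $2\rho$. At most $\lceil\log_2T\rceil\leq J$ epochs have $E<T$. Hence $\sum\chi\leq4Js^2\rho=s\eps/2$ on every transcript. Markov's inequality now gives
\[
P\big[dP/dP'>e^\eps\big]\leq e^{s\eps/2-s\eps}=\delta,
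\]
which implies $(\eps,\delta)$-DP.
\end{proof}

\section{Accuracy Guarantees}

We first isolate the randomness. The rest of the analysis is deterministic, which is why it applies to adaptive streams.

\begin{lem}[The good event]\label{lem:good}
With probability at least $1-\beta$, the following event $\calG$ holds. Whenever the algorithm processes a level $j$, with $w$ denoting the current minimizer of that level:
\begin{enumerate}
\item if a test is run and fires, then $\|w-c_{j+1}\|\geq2r_j$;
\item if a test is run and does not fire, then $\|w-c_{j+1}\|\leq4r_j$;
\item if the level is refreshed, then the new center satisfies $\|w-c_{j+1}\|\leq r_j/J$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:params}, $\tilde d$ is within $r_j/2$ of $\|w-c_{j+1}\|$. So the argument of $\sigma$ is at most $-L$ if this distance is below $2r_j$, and at least $L$ if it is above $4r_j$. Given the past, each test therefore errs with probability at most $e^{-L}$. The same holds for each solver call, since $\Gamma/(\Lambda_j\sqrt{\rho_j})=r_j/J$. There are at most $2T(J+1)$ tests and calls in total.
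\end{proof}

For times $a\leq b$ in one epoch, let $c_i^a$ be the centers at the end of step $a$. Let $w_j^{a,b}$ and $V_j^{a,b}$ be the minimizer and the minimum over $\calK$ of
\[
G_j^{a,b}(w):=F_b(w)+\sum_{i=0}^j\lambda_i\|w-c_i^a\|^2.
\]
This objective uses the centers of time $a$ and the data of time $b$. Evaluating $G_{j+1}^{a,b}$ at $w_j^{a,b}$, and recalling that $\lambda_{j+1}=\Lambda_j$, gives for $j<J$
\begin{equation}\label{eq:sandwich}
V_j^{a,b}\;\leq\;V_{j+1}^{a,b}\;\leq\;V_j^{a,b}+\Lambda_j\|w_j^{a,b}-c_{j+1}^a\|^2.
\end{equation}

\begin{lem}[Error within an epoch]\label{lem:error}
On $\calG$, at every step $t$ of an epoch with target $E$, we have $F_t(y_t)\leq\OPT_t+21E$.
\end{lem}

\begin{proof}
If $E\geq T$, this holds because $F_t$ is $T$-Lipschitz and $\calK$ has diameter at most $1$. Otherwise, Lemma~\ref{lem:good} gives $\|w_j^{t,t}-c_{j+1}^t\|\leq4r_j$ for all $j$. We have $V_0^{t,t}\leq\OPT_t+E$, and by \eqref{eq:sandwich} each further level adds at most $16\Lambda_jr_j^2=16E/J$. So $F_t(w_J^{t,t})\leq V_J^{t,t}\leq\OPT_t+17E$. Finally, $F_t(y_t)-F_t(w_J^{t,t})\leq4Tr_J\leq4\leq4E$.
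\end{proof}

\begin{lem}[Refresh count]\label{lem:count}
Consider an epoch with target $E<T$ that begins at time $t_0$, and a step $t^*$ of that epoch. On $\calG$, the number $N_j$ of refreshes of level $j$ during steps $t_0,\dots,t^*$ satisfies
\[
N_j\;\leq\;41\cdot2^jJ\cdot\frac{\OPT_{t^*}+E}{E}.
\]
\end{lem}

\begin{proof}
Write $\tau=E/J=\Lambda_jr_j^2$. Let $\calT_j$ be the set of steps in $[t_0,t^*]$ at which level $j$ is refreshed, and put $\calT_{-1}=\{t_0\}$ and $N_{-1}=1$. By construction, $\calT_{-1}\subseteq\calT_0\subseteq\dots\subseteq\calT_J$. Let $\calP_j$ be the set of the $N_j$ pairs $(a,b)$ in which $a\in\calT_j$ and $b$ is the next element of $\calT_j$, or $b=t^*$ if there is none. Define
\begin{equation}\label{eq:Ij}
I_j\;:=\sum_{(a,b)\in\calP_j}\big(V_j^{a,b}-V_j^{a,a}\big)\;=\sum_{(a,b)\in\calP_{j-1}}\big(V_j^{a,b}-V_j^{a,a}\big).
\end{equation}
To see that the two sums agree, note that $V_j$ involves only $c_0,\dots,c_j$, and these change only at steps in $\calT_{j-1}$. So the terms of the first sum that subdivide one pair of $\calP_{j-1}$ telescope.

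\medskip\noindent\textbf{Step 1: movement raises the value.}
Let $m_{a,b}=\|w_j^{a,b}-w_j^{a,a}\|$. Data monotonicity and quadratic growth give
\[
V_j^{a,b}=G_j^{a,b}(w_j^{a,b})\geq G_j^{a,a}(w_j^{a,b})\geq V_j^{a,a}+\Lambda_jm_{a,b}^2.
\]
Summing over $\calP_j$,
\begin{equation}\label{eq:movement}
\Lambda_j\sum_{(a,b)\in\calP_j}m_{a,b}^2\leq I_j.
\end{equation}
Also, for $(a,b)\in\calP_j$, Lemma~\ref{lem:good}(3) at step $a$ gives
\begin{equation}\label{eq:drift}
\|w_j^{a,b}-c_{j+1}^a\|\leq m_{a,b}+r_j/J.
\end{equation}

\medskip\noindent\textbf{Step 2: a test fires only after movement.}
Let $b\in\calT_j\setminus\calT_{j-1}$, and let $a$ be the previous element of $\calT_j$. The test of level $j$ fired at step $b$, at a moment when $c_0,\dots,c_{j+1}$ had not changed since step $a$. By Lemma~\ref{lem:good}(1) and \eqref{eq:drift}, $m_{a,b}\geq2r_j-r_j/J\geq r_j$. So \eqref{eq:movement} implies
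\begin{equation}\label{eq:Nrec}
\tau N_j\leq\tau N_{j-1}+I_j.
\end{equation}

\medskip\noindent\textbf{Step 3: passing to the next level.}
For $j<J$, write $I_{j+1}$ as a sum over $\calP_j$, using the second form in \eqref{eq:Ij}. By \eqref{eq:sandwich} and \eqref{eq:drift}, and then by Minkowski's inequality and \eqref{eq:movement},
\begin{equation}\label{eq:Irec}
I_{j+1}\;\leq\;I_j+\Lambda_j\sum_{(a,b)\in\calP_j}\Big(m_{a,b}+\frac{r_j}J\Big)^2\;\leq\;I_j+\Big(\sqrt{I_j}+\frac{\sqrt{\tau N_j}}J\Big)^2.
\end{equation}

\medskip\noindent\textbf{Step 4: solving the recursion.}
Let $B_j=2^j(1+3/J)^j(\OPT_{t^*}+E)$. We show by induction that $I_j\leq B_j$ and $\tau N_j\leq2B_j$.

Since costs are nonnegative, $I_0=V_0^{t_0,t^*}-V_0^{t_0,t_0}\leq\OPT_{t^*}+E=B_0$. Then \eqref{eq:Nrec} gives $\tau N_0\leq\tau+B_0\leq2B_0$. If the claim holds for $j$, then \eqref{eq:Irec} gives
\[
I_{j+1}\leq B_j\Big(1+\big(1+\sqrt2/J\big)^2\Big)\leq2(1+3/J)B_j=B_{j+1},
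\]
and \eqref{eq:Nrec} gives $\tau N_{j+1}\leq2B_j+B_{j+1}\leq2B_{j+1}$. The lemma follows because $2(1+3/J)^J\leq2e^3<41$.
\end{proof}

\subsection{Global accuracy guarantee}

\begin{thm}[Reduction to the batch setting]\label{thm:reduction}
Given a monotone convex problem and a $(\Gamma,e^{-L})$-solver, Algorithm~\ref{alg:LPM} is $(\eps,\delta)$-DP. On any adaptively chosen stream, with probability at least $1-\beta$, for all $t\leq T$,
\[
F_t(y_t)-\OPT_t\;\leq\;21E_0+42\big(E_0^2\cdot\OPT_t\big)^{1/3},
\]
where
\[
E_0=O\left(\frac{\ln^3T}{\eps}\Big(\Gamma\sqrt{\ln\tfrac1\delta}+\ln\tfrac T\beta\,\ln\tfrac1\delta\Big)\right).
\]
\end{thm}

\begin{proof}
Privacy is Lemma~\ref{lem:privacy}. The estimate for $E_0$ follows from \eqref{eq:E0} and $1/\rho=16J\ln(1/\delta)/\eps^2$.

Assume that $\calG$ holds, and suppose that the meter of an epoch with target $E$ exceeds $\rho$ at step $t^*$. By Lemma~\ref{lem:count}, \eqref{eq:params}, $J\geq2$ and \eqref{eq:E0},
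\[
\rho<\sum_{j=0}^JN_jq_j\leq41J(J+1)Q\,\frac{\OPT_{t^*}+E}{E^3}\leq\frac{\rho E_0^2}2\cdot\frac{\OPT_{t^*}+E}{E^3}.
\]
Since $E\geq E_0$, this gives $E^3<E_0^2\cdot\OPT_{t^*}$. The optimum is non-decreasing, so the target in force at any time $t$ is at most $\max\big(E_0,2(E_0^2\cdot\OPT_t)^{1/3}\big)$. Lemma~\ref{lem:error} completes the proof.
\end{proof}

\begin{cor}[The batch rate under CO]\label{cor:gauss}
For every monotone convex problem, Theorem~\ref{thm:reduction} holds with
\[
E_0=O\left(\frac{\ln^3T}{\eps}\Big(\sqrt{d\ln\tfrac1\delta}+\ln\tfrac T\beta\,\ln\tfrac1\delta\Big)\right).
\]
On the same event, $F_t(y_t)\leq(1+\kappa)\OPT_t+O(E_0/\sqrt\kappa)$ for all $t\leq T$ and $\kappa\in(0,1]$. The mechanism uses $\mathrm{poly}(T)$ subgradient evaluations and projections.
\end{cor}

\begin{proof}
Use the solver of Lemma~\ref{lem:gauss}. The second claim follows from the inequality of arithmetic and geometric means, since $E_0^2\cdot\OPT_t=(E_0/\sqrt\kappa)^2\cdot\kappa\OPT_t$. For the third, every call to $\widetilde\prox$ has $\Lambda\leq2^JT\leq2T^3$.
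\end{proof}

\section{Lower Bounds}

Our approximate-DP lower bounds use the fingerprinting method \cite{Tar08,BUV14,DSSUV15}. The following lemma is its standard privacy half.

\begin{lem}[Private outputs have small correlation]\label{lem:corr}
Let $\theta$ be random, and let $x^1,\dots,x^n$ be i.i.d.\ given $\theta$. Let $U^r=U(x^r,\theta)\in\R^D$ have, given $\theta$, independent coordinates with mean $0$ and variance at most $1$. For each $\theta$, let $\calM_\theta$ be an $(\eps,\delta)$-DP algorithm, with $\eps\leq1$, whose outputs have norm at most $\sqrt D$. Then $g=\calM_\theta(x^1,\dots,x^n)$ satisfies
\[
\sum_{r=1}^n\Ex\ip g{U^r}\leq n\big(2\eps\sqrt D+4D\sqrt\delta\big).
\]
\end{lem}

\begin{proof}
Fix $r$. Let $S=\ip g{U^r}$ and $S'=\ip{g'}{U^r}$, where $g'$ is computed with $x^r$ replaced by a fresh copy. Given $\theta$, $g'$ is independent of $U^r$. So $\Ex S'=0$ and $\Ex|S'|\leq\sqrt D$. Both $S$ and $S'$ have second moment at most $D^2$, and their laws are $(\eps,\delta)$-indistinguishable.

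For $R>0$, integrate tail probabilities over $[0,R]$ and bound the remainder by $D^2/R$. For the positive and negative parts this gives
\[
\Ex S_+\leq e^\eps\,\Ex S'_++\delta R+D^2/R,\qquad\Ex S_-\geq e^{-\eps}\,\Ex S'_--\delta R-D^2/R.
\]
Since $\Ex S'_+=\Ex S'_-\leq\sqrt D/2$, we obtain $\Ex S\leq\sinh(\eps)\sqrt D+2\delta R+2D^2/R$. Take $R=D/\sqrt\delta$, or let $R\to\infty$ if $\delta=0$.
\end{proof}

\begin{thm}[Lower bound for convex ERM]\label{thm:LB}
There is an absolute constant $c>0$ with the following property. Let $d$ be large enough, $\eps\leq1$, $1\leq M\eps/\sqrt d\leq e^{d/30}$, $T\geq3M$ and $\delta\leq1/M^2$. Let $\calK\subset\R^d$ be a product of two equal balls of dimension $\lfloor d/2\rfloor$, with diameter $1$. No $(\eps,\delta)$-DP mechanism for convex ERM over $\calK$ guarantees, on every stream with $\OPT_T\leq M$, that with probability $2/3$ its excess loss is at most $c(dM/\eps^2)^{1/3}$ at all times.
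\end{thm}

\begin{proof}
Let
\[
m=\lfloor d/2\rfloor,\qquad k=\big\lfloor(M\eps/\sqrt d)^{2/3}\big\rfloor,\qquad D=km,\qquad n=\big\lfloor\sqrt D/(200\eps)\big\rfloor.
\]
Then $n\geq1$, $n=\Omega((dM/\eps^2)^{1/3})$ and $kn\leq M/216$. We work with pairs $(v,z)$ of points in the unit ball of $\R^m$ and with $\sqrt{17}$-Lipschitz losses. Shrinking the domain by $2\sqrt2$ and dividing the losses by $12$ restores the normalization. So it suffices to rule out excess loss $n/18$ before rescaling.

\medskip\noindent\textbf{Step 1: the stream.}
Since $k\leq e^{m/16}$, there are unit vectors $e_1,\dots,e_k\in\R^m$ with pairwise inner products at most $1/2$. (Normalized random sign vectors work, by Hoeffding's inequality.) For $x=(x_1,\dots,x_k)\in(\{\pm1\}^m)^k$, define the convex loss
\[
\ell_x(v,z)=\max\Big(0,\;\max_{j\leq k}\big[1-\ip{x_j}z/\sqrt m-4(1-\ip{e_j}v)\big]\Big).
\]
The stream starts with $\ell_{x^1},\dots,\ell_{x^n}$. For $j=1,\dots,k$, round $j$ inserts $n$ copies of $4(1-\ip{e_j}v)$ and then $n$ copies of $4(1+\ip{e_j}v)$. Zero losses pad the stream to length $T$. A complete round adds the constant $8n$, so $\OPT_T\leq10kn\leq M$.

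\medskip\noindent\textbf{Step 2: accuracy forces correlation.}
Let $\bar x$ be the mean of the $x^r$, and let $\mu_j=\bar x_j/\sqrt m$. Halfway through round $j$, the objective satisfies
\[
F(v,z)\geq8n(j-1)+n(1-\ip{\mu_j}z).
\]
Equality holds at $v=e_j$, because there the $j$-th term of each $\ell_{x^r}$ is nonnegative and the others are nonpositive. So the output $(v_j,z_j)$ at that time has excess loss at least $n(\|\mu_j\|-\ip{\mu_j}{z_j})$. Suppose that the excess loss is at most $n/18$ with probability $2/3$. Since $\ip{\mu_j}{z_j}\geq-\|\mu_j\|$ always, we get $\Ex\ip{\mu_j}{z_j}\geq\|\mu_j\|/3-1/18$ for every input.

Now let $\theta$ be uniform on $[-1,1]^D$, and let the $x^r$ have independent coordinates with mean vector $\theta$. Then $\Ex\|\mu_j\|\geq\Ex\|\mu_j\|^2\geq1/3$. Hence $g=\sqrt m\,(z_1,\dots,z_k)$ has norm at most $\sqrt D$ and satisfies $\Ex\ip g{\bar x}\geq D/18$.

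\medskip\noindent\textbf{Step 3: privacy forbids it.}
For the uniform prior, $\Ex[\theta\mid x^1,\dots,x^n]=\frac n{n+2}\bar x$. Since $g$ depends on $\theta$ only through the $x^r$,
\[
\sum_r\Ex\ip g{x^r-\theta}=\frac{2n}{n+2}\,\Ex\ip g{\bar x}\geq\frac D{27}.
\]
By Lemma~\ref{lem:corr}, the left side is at most $D/100+D/54<D/27$, a contradiction.
\end{proof}

\begin{remark}[Dependence on $\kappa$]
Take $M=(c/2\kappa)^{3/2}\sqrt d/\eps$, so that the bound of Theorem~\ref{thm:LB} equals $2\kappa M$. For $e^{-d/45}\leq2\kappa/c\leq1$, it follows that a $(1+\kappa)$-approximation needs additive error $\kappa M=\Omega(\sqrt{d/\kappa}/\eps)$. This matches Corollary~\ref{cor:gauss}.
\end{remark}

\subsection{Pure differential privacy}

The next proof combines a packing argument \cite{HT10} with the random sequence of hypercube faces that is familiar from convex body chasing \cite{BKLLS20}.

\begin{thm}[Lower bound under pure DP]\label{thm:pureLB}
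Let $d$ be large enough, $\eps\leq1$ and $T\geq d^3/\eps$. There are an absolute constant $c>0$ and a convex set $\calK\subset\R^d$ of diameter $1$ with the following property. No $(\eps,0)$-DP mechanism for convex ERM over $\calK$ guarantees, on every stream with $\OPT_T=0$, that with probability $2/3$ its loss is at most $cd^{3/2}/\eps$ at all times.
\end{thm}

\begin{proof}
Let $m=\lfloor d/2\rfloor$, $n=\lfloor m^2/(8\eps)\rfloor$ and $\eta=1/(40\sqrt m)$. We use the domain $\{(v,z)\in\R^m\times\R^m:\|v\|\leq1,\ \|z\|\leq3\}$ and $\sqrt{10}$-Lipschitz losses. Rescaling costs a factor $20$. Suppose that a mechanism guarantees loss at most $\eta n=\Omega(d^{3/2}/\eps)$.

\medskip\noindent\textbf{Step 1: the stream.}
Let $W\in\R^{m\times m}$ have i.i.d.\ $N(0,1/m)$ entries. Its operator norm is at most $3$ with probability at least $1-e^{-m/2}$, and we run the mechanism only in that case. Let $\xi$ be uniform on $\{\pm1/\sqrt m\}^m$. The stream starts with $n$ copies of $\|z-Wv\|$. For $i=1,\dots,m$, round $i$ inserts $n$ copies of $|v_i-\xi_i|$. Zero losses pad the stream. The point $(\xi,W\xi)$ has loss $0$.

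\medskip\noindent\textbf{Step 2: what accurate outputs reveal.}
For $0\leq i\leq m$, let $(v^i,z^i)$ be the output after $i$ rounds. Let $\bar v^i$ be $v^i$ with its first $i$ coordinates replaced by those of $\xi$, and let $h^i=\bar v^i-\bar v^{i-1}$. Accuracy gives $\|z^i-Wv^i\|\leq\eta$ and $\|v^i-\bar v^i\|\leq\eta$. Therefore
\begin{equation}\label{eq:reveal}
\|z^i-z^{i-1}-Wh^i\|\leq8\eta\qquad\text{for }i=1,\dots,m.
\end{equation}
The first $i-1$ coordinates of $h^i$ vanish, and $h^i_i=\xi_i-v_i^{i-1}$. Call $i$ \emph{useful} if $|h_i^i|\geq1/\sqrt m$. Since $\xi_i$ is independent of everything before round $i$, this has conditional probability at least $1/2$. By the Azuma--Hoeffding inequality, at least $m/4$ indices are useful except with probability $e^{-m/8}$.

Let $\calE$ be the event that $\|W\|\leq3$, that \eqref{eq:reveal} holds, and that at least $m/4$ indices are useful. For large $m$ we have $\Pr[\calE]\geq1/2$.

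\medskip\noindent\textbf{Step 3: removing the secret.}
Replace the first $n$ records by zero losses. By group privacy, applied for each fixed $(W,\xi)$, the event $\calE$ now has probability at least $e^{-\eps n}/2\geq e^{-m^2/8}/2$.

On the other hand, $W$ is now independent of $\xi$ and of the outputs. Fix these, and expose the columns of $W$ in the order $W_m,\dots,W_1$. The $i$-th inequality in \eqref{eq:reveal} involves only $W_i,\dots,W_m$. If $i$ is useful, it confines the standard Gaussian vector $\sqrt m\,W_i$ to a ball of radius $8\eta m=\sqrt m/5$ determined by the columns already exposed. The unit ball has volume at most $(2\pi e/m)^{m/2}$, so this has probability at most $(\sqrt e/5)^m\leq e^{-m}$. Hence $\calE$ has probability at most $e^{-m^2/4}$, a contradiction.
\end{proof}

\section{No Reduction from General Minimization under Continual Observation to the Batch Setting}

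\subsection{Problem Setup}

\begin{defn}[The problem $\NextBit$]
A solution is a bit string $y$ of length $1\leq|y|\leq T$. Its cost is the number of records that it violates. There are two kinds of records.
\begin{enumerate}
\item A \emph{pattern} $x\in\{0,1,*\}^T$ is violated if $x_i=1-y_i$ for some $i\leq|y|$.
\item A \emph{marker} $(i,b)\in[T]\times\{0,1\}$ is violated if $i<|y|$ and $y_i\neq b$, or if $i=|y|$ and $y_i=b$.
\end{enumerate}
\end{defn}

This is an ERM problem with $0/1$ losses. In particular, it is data-monotone and has sensitivity $1$, which are the two hypotheses used for maximization in \cite{CHU26}. The construction is related in spirit to the prefix queries with which Bun, Steinke and Ullman \cite{BSU17} separate offline from online query release.

\begin{thm}[Separation for minimization]\label{thm:nextbit}
Let $\eps\leq1$ and let $\eps T$ be large enough.
\begin{enumerate}
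\item \textbf{Batch.} There is an $(\eps,0)$-DP algorithm for $\NextBit$ that, on every dataset, has excess loss at most $(12/\eps)\ln(4T/\beta)$ with probability $1-\beta$.
\item \textbf{Continual observation.} Suppose that an $(\eps,\delta)$-DP mechanism guarantees, on every stream with $\OPT_T=0$, that with probability $2/3$ its cost is at most $E$ at all times. Then $E=\Omega(\sqrt{T/\eps})$ if $\delta=0$, and $E=\Omega(T^{1/3}/\eps^{2/3})$ if $\delta\leq1/T^2$.
\end{enumerate}
\end{thm}

\subsection{The batch algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:nextbit}(1)]
Let $\nu=(4/\eps)\ln(4T/\beta)$, and let $n_{i,b}$ be the number of markers $(i,b)$. Release these $2T$ counts with Laplace noise of scale $4/\eps$. This is $(\eps/2,0)$-DP, and all errors are at most $\nu$ with probability $1-\beta/2$. Let $\hat a_i$ be the bit with the larger noisy count at position $i$.

The \emph{candidates} are the $2T$ strings $\hat a_1\cdots\hat a_{i-1}b$, for $i\in[T]$ and $b\in\{0,1\}$. Choose among them with the exponential mechanism \cite{MT07} at privacy $\eps/2$. With probability $1-\beta/2$, the cost of its output is within $\nu$ of that of the best candidate.

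It remains to compare the candidates with a string $y$ that is not a candidate. Let $i<|y|$ be the first position with $y_i\neq\hat a_i$. The prefix $y'=y_1\cdots y_i$ is a candidate. Every pattern violated by $y'$ is violated by $y$, and the same is true for markers at positions other than $i$. At position $i$, $y$ violates $n_{i,\hat a_i}$ markers and $y'$ violates $n_{i,1-\hat a_i}\leq n_{i,\hat a_i}+2\nu$. So the best candidate has cost at most $\OPT+2\nu$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:nextbit}(2)]
Let $K$ and $n$ be integers, chosen below, with $2Kn\leq T$. We assume $E<n$ and derive a contradiction.

\medskip\noindent\textbf{The stream.}
Let $a\in\{0,1\}^K$ be uniform. The stream starts with $n$ \emph{secret} patterns. Each has $a_i$ or $*$ at every position $i\leq K$, and $*$ elsewhere. For $i=1,\dots,K-1$, round $i$ inserts $n$ copies of the marker $(i,a_i)$ and $n$ copies of the pattern that has $a_i$ at position $i$ and $*$ elsewhere. All-$*$ patterns pad the stream. The string $a$ violates nothing, so $\OPT_T=0$.

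Let $y$ be the output after the secret patterns and $i-1$ rounds. Define the \emph{$i$-th guess} to be $y_i$, or $0$ if $|y|<i$. It has two properties.
\begin{enumerate}
\item[(a)] \emph{If all secret patterns have $*$ at position $i$, the guess equals $a_i$ with probability $1/2$.} Indeed, the stream so far is independent of $a_i$.
\item[(b)] \emph{If all secret patterns have $a_i$ at position $i$ and $y$ has cost less than $n$, the guess equals $a_i$.} The patterns of the earlier rounds force $y$ to agree with $a$ at all its positions below $i$. If $|y|<i$, then $y$ would violate the $n$ markers $(|y|,a_{|y|})$. So $|y|\geq i$, and the secret patterns force $y_i=a_i$.
\end{enumerate}

\medskip\noindent\textbf{Pure DP.}
Let $K=\lfloor\sqrt{\eps T}\rfloor$ and $n=\lfloor K/(2\eps)\rfloor$. If every secret pattern contains all of $a$, then by (b) all $K$ guesses are right with probability at least $2/3$. If every secret pattern is all-$*$, each $a_i$ is independent of everything up to and including the $i$-th guess, so all guesses are right with probability $2^{-K}$. Group privacy gives $2/3\leq e^{K/2}2^{-K}$, which is false for $K\geq3$. So $E\geq n=\Omega(\sqrt{T/\eps})$.

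\medskip\noindent\textbf{Approximate DP.}
Let $K=\lfloor(\eps T)^{2/3}\rfloor$ and $n=\lfloor\sqrt K/(100\eps)\rfloor$. Draw $p_1,\dots,p_K$ independently with density $1/(\pi\sqrt{p(1-p)})$ on $(0,1)$, as in \cite{Tar08}. Given these, draw independent bits $B_{ri}$ with mean $p_i$. The $r$-th secret pattern has $a_i$ at position $i$ if $B_{ri}=1$, and $*$ otherwise. Let
\[
U_i^r=\frac{B_{ri}-p_i}{\sqrt{p_i(1-p_i)}},\qquad g_i=\mathbf1\{\text{the $i$-th guess equals }a_i\},\qquad\phi_i(p)=\Ex[g_i\mid p_i=p].
\]
The function $\phi_i$ is a polynomial, with $\phi_i(0)=1/2$ by (a) and $\phi_i(1)\geq2/3$ by (b). Differentiating the product measure of $(B_{ri})_r$ gives $\Ex[g_i\sum_rU_i^r\mid p_i=p]=\sqrt{p(1-p)}\,\phi_i'(p)$. Hence
\[
\sum_r\Ex\ip g{U^r}=\sum_{i=1}^K\frac{\phi_i(1)-\phi_i(0)}\pi\geq\frac K{6\pi}.
\]
For fixed $\theta=(a,p)$, the vector $g$ is an $(\eps,\delta)$-DP function of the secret patterns. By Lemma~\ref{lem:corr}, the left side is at most $K/50+4Kn/T$. As $n/T\leq(\eps T)^{-2/3}$, this is less than $K/(6\pi)$ for large $\eps T$. So $E\geq n=\Omega(T^{1/3}/\eps^{2/3})$.
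\end{proof}

\begin{remark}[Tightness]
Consider any ERM problem with losses in $[0,1]$ and pure-DP batch error $\tilde O(1/\eps)$. Running the batch algorithm at $k$ evenly spaced times gives excess loss $\tilde O(T/k+k/\eps)$ by basic composition, and $\tilde O(T/k+\sqrt k/\eps)$ by advanced composition. Optimizing $k$ matches both bounds of Theorem~\ref{thm:nextbit}(2).
\end{remark}

\section{Applications}\label{sec:apps}

By rescaling, if the losses are $G$-Lipschitz and $\calK$ has diameter $R$, then Corollary~\ref{cor:gauss} holds with $E_0$ multiplied by $GR$. Each guarantee below is $(\eps,\delta)$-DP and holds at all times with probability $1-\beta$.

\subsection{Classification, regression and location}
For feature vectors in the unit ball, the hinge, logistic and absolute losses of a linear predictor are nonnegative, convex and $1$-Lipschitz. So is the distance to a point, which gives the geometric median, and the distance to a closed convex set. For all of them we obtain loss $(1+\kappa)\OPT_t+\tilde O(R\sqrt{d/\kappa}/\eps)$. For example, given a stream of convex constraints with a common point in $\calK$, we can maintain a point whose distances to all constraints seen so far sum to $\tilde O(R\sqrt d/\eps)$.

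\subsection{Streams with deletions}
Suppose that each update inserts a $1$-Lipschitz convex loss with values in $[0,1]$, or deletes an earlier insertion. Neighboring streams differ in the loss carried by one insertion. Let $H_t$ be the sum of the losses present at time $t$, and let $D_t$ be the number of deletions so far. Then $F_t=H_t+D_t$ satisfies Definition~\ref{def:convex} and has the same excess loss as $H_t$. The LPM therefore achieves
\[
H_t(y_t)-\min H_t\leq\tilde O\Big(\sqrt d/\eps+\big(d(\min H_t+D_t)/\eps^2\big)^{1/3}\Big).
\]

\subsection{Submodular minimization}
Let each record be a submodular function $g:2^{[m]}\to[0,1]$. Its Lov\'asz extension $\hat g(w)=\Ex_\theta\,g(\{i:w_i>\theta\})$, with $\theta$ uniform on $[0,1]$, is nonnegative, convex and piecewise linear on $[0,1]^m$. Each of its gradients $\gamma$ satisfies $\sum_{i\in S}\gamma_i\leq g(S)-g(\emptyset)$ for all $S$, with equality for $S=[m]$ \cite{Lov83}. So the positive entries of $\gamma$ sum to at most $1$ and all entries sum to at least $-1$, which gives $\|\gamma\|_1\leq3$. We may thus take $GR=3\sqrt m$. The LPM maintains a point whose random level set has expected cost $(1+\kappa)\OPT_t+\tilde O(m/(\sqrt\kappa\,\eps))$. This complements the submodular maximization results of \cite{CHU26}.

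\section{Accuracy guarantees in prior work}\label{sec:prior}

We derive the entries of Table~\ref{tab:compare}, for losses with values in $[0,1]$.

\medskip\noindent\textbf{Periodic recomputation \cite{KNJ17}.}
Kasiviswanathan, Nissim and Jin rerun a batch algorithm $k$ times. The data that arrives between two runs adds at most $T/k$ to the excess loss, and advanced composition makes each run accurate to $\tilde O(\sqrt{kd}/\eps)$. The best $k$ gives $\tilde O((dT/\eps^2)^{1/3})$. They obtain better bounds for strongly convex losses and for least squares. Theorem~\ref{thm:LB} with $M=T/3$ shows that their general bound is tight as a function of $d$, $T$ and $\eps$ alone, in the range covered by that theorem.

\medskip\noindent\textbf{Lazy sampling \cite{LWY26}.}
For $N$ candidates and a non-adaptive stream, Li, Wang and Ye maintain a $(1+\kappa)$-approximate minimizer, building on a potential argument of Asi, Feldman, Koren and Talwar \cite{AFKT23}. Their additive error is
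\[
O\left(\sqrt{\frac{\ln(NT/\kappa\beta)\ln(1/\delta)}{\kappa}}\cdot\frac{\ln(NT/\beta)}\eps\right)\text{ if }\delta>0,\qquad O\left(\frac{\ln(NT/\kappa\beta)\ln(NT/\beta)}{\kappa\eps}\right)\text{ if }\delta=0.
\]
A $(1/T)$-net of $\calK$ has $\ln N=O(d\ln T)$. Up to logarithmic factors this gives $d^{3/2}/(\sqrt\kappa\,\eps)$ and $d^2/(\kappa\eps)$, respectively. Their algorithm pays the full price of a selection each time its output changes. The LPM may change its output at every step, but a refresh at level $j$ costs only a $2^{-j}$ fraction of a refresh at level $0$.

\end{document}
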